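\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\twoecm}{\ensuremath{\mathsf{2ECM}}}
\newcommand{\bG}{\overline{G}}
\newcommand{\bV}{\overline{V}}
\newcommand{\bE}{\overline{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Rounding Half-Integral Solutions for $2$-Edge Connectivity
by Deletion and Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\twoecm$ problem asks for a cheapest $2$-edge connected spanning
multisubgraph of an $n$-vertex graph with non-negative edge costs $c$.
Boyd, Cheriyan, Cummings, Grout, Ibrahimpur, Szigeti and Wang (2020), building
on work of Carr and Ravi (1998), showed how to round a half-integral solution
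$x$ of the subtour LP, in $O(n^2)$ time, to a solution of cost at most
$\frac43c^Tx$. Their proof depends on a strengthening of Lov\'asz's
splitting-off theorem.

We give a short proof of the same result that needs no splitting-off theorem.
We contract the cheapest edge at a vertex of degree three and delete one of the
other two edges. A single submodular inequality shows that this can be done
while keeping the graph $3$-edge connected.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the $2$-edge connected multisubgraph problem ($\twoecm$) consists
of a simple connected graph $\bG=(\bV,\bE)$ on $n\ge2$ vertices and edge costs
$c\ge0$. We may buy any number of copies of each edge, and we seek the cheapest
network on $\bV$ that stays connected when any one copy fails. Write $\delta(S)$
for the set of edges with exactly one end in $S$. For a vector $x$ indexed by
edges and an edge set or graph $F$, write $x(F)$ for the sum of $x$ over the
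edges of $F$. The subtour LP of the Traveling Salesman Problem is
\begin{equation}\label{eq:lp}\tag{Subtour-LP}
\begin{aligned}
\min\quad & c^Tx\\
\text{subject to}\quad
 & x(\delta(S))\ge2 && \text{for all }\emptyset\ne S\subsetneq\bV,\\
 & x(\delta(v))=2   && \text{for all }v\in\bV,\\
 & x\ge0.
\end{aligned}
\end{equation}
Passing to the metric closure of $\bG$ does not change the optimum of $\twoecm$.
On the metric closure, the degree equations can be dropped without changing the
value of the LP \cite{GB93}, so this value is a lower bound for $\twoecm$.

A solution $x$ is \emph{half-integral} if $2x$ is integral. For such $x$, Carr
and Ravi \cite{CR98} proved that some solution of $\twoecm$ costs at most
$\frac43c^Tx$. Boyd et~al.\ \cite{BCC20} simplified the proof and turned it into
an efficient algorithm.

\subsection{Our Work}\label{sec:ourwork}

We give a simpler proof of the main theorem of Boyd et~al. Throughout, numbered
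references to \cite{BCC20} are to its arXiv version of August 2020.

\begin{theorem}[{\cite[Theorem~1]{BCC20}}]\label{thm:main}
Given a half-integral feasible solution $x$ of \eqref{eq:lp}, for instance an
optimal one, a $2$-edge connected spanning multisubgraph of $\bG$ of cost at most
$\frac43c^Tx$ can be computed deterministically in $O(n^2)$ time.
\end{theorem}

As in \cite{BCC20}, it is a consequence of the next theorem, which we also prove
in full. Parallel edges count as different edges, and a \emph{subgraph} uses each
edge at most once.

\begin{theorem}[{\cite[Theorem~2]{BCC20}}]\label{thm:twothirds}
Let $e$ be an edge of a $4$-regular $4$-edge connected multigraph $G$ with
$n\ge2$ vertices, and let $c:E(G)\to\R$ be costs of arbitrary sign. A $2$-edge
connected spanning subgraph $H$ of $G-e$ with $c(H)\le\frac23c(G-e)$ can be
computed deterministically in $O(n^2)$ time.
\end{theorem}

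The proof in \cite{BCC20} splits off the four edges at an end of $e$ in two
pairs, and most of its work goes into preserving $4$-edge connectivity. It quotes
a theorem of Bang-Jensen, Gabow, Jord\'an and Szigeti
\cite[Theorem~2.12]{BGJS99} to find two admissible partners for $e$. It applies
that theorem again to split off the remaining pair \cite[Lemma~8]{BCC20}. It then
develops a test for admissibility \cite[Lemma~9]{BCC20}, which treats the
configurations with repeated neighbors separately and otherwise needs an
auxiliary graph and a further analysis of cuts.

Two observations let us do without these steps. The first is that it pays to
delete $e$ for good and run the induction on graphs like $G-e$. Such a graph has
just two vertices of odd degree, and its minimum cuts have odd size, so they all
separate the same two vertices. Any two of them can therefore be uncrossed.
The second is that we can commit to the cheapest edge at a vertex of degree three
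\emph{before} looking at connectivity. Contracting that edge does no harm, and
what remains to be justified is the deletion of one edge from a $3$-edge
connected graph. One short lemma, with no case distinctions, shows that a
suitable edge exists, and counting disjoint paths between the ends of an edge
tells us whether it is suitable. Parallel edges need no separate analysis. The
only outside tool is the augmenting-path algorithm, and it is used only for the
running time.

The simplification lies in the connectivity argument; the underlying recursion is
inherited. Our contraction and deletion produce the same graph as a complete
splitting followed by the removal of the new designated edge. In those terms,
Lemma~\ref{lem:step} is the $4$-regular case of the theorem from \cite{BGJS99},
proved directly by the classical technique of uncrossing minimum cuts (see
\cite{FF62,Frank11}). The rule for lifting a solution comes from Carr and Ravi
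\cite{CR98}. The cost adjustment that makes its two outcomes equally expensive,
and the resulting cost estimate, come from Boyd et~al.\ \cite{BCC20}.

\subsection{Related Work}\label{sec:related}

Without half-integrality, the analysis of Christofides' algorithm by Wolsey
\cite{Wolsey80} and by Shmoys and Williamson \cite{SW90} bounds the integrality
gap for $\twoecm$ by $\frac32$. Karlin, Klein and Oveis Gharan \cite{KKO22}
lowered this by a small constant. Alexander, Boyd and Elliott-Magwood
\cite{ABE06} gave a lower bound of $\frac65$, which Boyd and Legault \cite{BL17}
matched for half-triangle solutions. In a $4$-regular $4$-edge connected graph
with non-negative costs, a $2$-edge connected spanning subgraph with at most
$\frac34$ of the total cost is provided by Haddadan, Newman and Ravi \cite{HNR},
and also by the recent rounding theorem of Fu, Klein and Koh \cite{FKK26} for
fractionally $3$-edge connected graphs. We use none of these results.

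\section{Deletion and Contraction at a Vertex of Degree Three}\label{sec:step}

From now on graphs may have parallel edges and loops. A loop adds two to the
degree of its vertex and lies in no cut. Put $d(S):=|\delta(S)|$. A graph is
$k$-edge connected if $d(S)\ge k$ for every nonempty proper vertex subset $S$.
Counting the contribution of each edge gives the two standard relations
\begin{align}
d(X)&\equiv\sum_{a\in X}\deg(a)\pmod 2,\label{eq:parity}\\
d(X\cap Y)+d(X\cup Y)&\le d(X)+d(Y).\label{eq:submod}
\end{align}
The contraction $K/f$ arises from a graph $K$ by removing the edge $f$ and
identifying its ends. All other edges are kept, under their old names. The cuts
of $K/f$ are exactly the cuts of $K$ that do not contain $f$.

\begin{definition}\label{def:good}
A graph on $n\ge2$ vertices is \emph{good} if it is $3$-edge connected, has
maximum degree at most $4$, and has $2n-1$ edges.
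\end{definition}

Every vertex of a good graph meets at least three non-loop edges, so there are no
loops. Since the degrees sum to $4n-2$, exactly two vertices have degree $3$, and
the others have degree $4$.

\begin{lemma}\label{lem:step}
Let $K$ be a good graph on $n\ge3$ vertices, and let $f,g,h$ be the edges at a
vertex $v$ of degree $3$, in any order. Then $K/f-g$ or $K/f-h$ is good.
\end{lemma}

\begin{proof}
Both graphs have $n-1$ vertices and $2(n-1)-1$ edges, and in both the contracted
vertex has degree at most $3+4-2-1=4$. So only $3$-edge connectivity can fail.

Suppose it fails in both. Then $K$ has cuts $\delta(X)\ni g$ and
$\delta(Y)\ni h$ of size $3$, neither containing $f$. Taking complements if
necessary, we may assume that $X$ and $Y$ each contain both ends of $f$.
By \eqref{eq:parity}, the vertex of degree $3$ other than $v$ lies in neither $X$
nor $Y$. Hence $d(X\cup Y)\ge3$, and \eqref{eq:submod} gives $d(X\cap Y)\le3$.
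Now remove $v$ from $X\cap Y$. The set still contains the other end of $f$, and
its cut loses $g$ and $h$ and gains only $f$. This is a cut of $K$ with at most
two edges, a contradiction.
\end{proof}

\section{The Algorithm and the Proof of Theorem~\ref{thm:twothirds}}
\label{sec:algo}

The algorithm applies Lemma~\ref{lem:step} repeatedly, always contracting the
cheapest of the three edges.

\begin{proof}[Proof of Theorem~\ref{thm:twothirds}]
The graph $G-e$ is good. We show by induction on $n$ how to find, in any good
graph $K$ with $n$ vertices and real edge costs $c$, a $2$-edge connected
spanning subgraph $H$ with $c(H)\le\frac23c(K)$. If $n=2$, then $K$ consists of
three parallel edges, and we keep the two cheapest.

Let $n\ge3$. Take a vertex $v$ of degree $3$ and a cheapest edge $f=vw$ at $v$.
By Lemma~\ref{lem:step}, we can name the other two edges at $v$ as $g$ and $h$ so
that $K':=K/f-g$ is good. We call the contracted vertex $w$. Define costs $c'$ on
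$K'$ by
\[
c'_h:=c_h-c_g,
\]
leaving all other costs unchanged, so that $c'(K')=c(K)-c_f-2c_g$. By induction
we find a $2$-edge connected spanning subgraph $H'$ of $K'$ with
$c'(H')\le\frac23c'(K')$. Let $H$ be the spanning subgraph of $K$ with
\[
E(H):=\begin{cases}
E(H')\cup\{f\}   & \text{if } h\in E(H'),\\
E(H')\cup\{f,g\} & \text{if } h\notin E(H').
\end{cases}
\]
In the first case, $H$ arises from $H'$ by subdividing $h$ with the vertex $v$.
In the second, it arises by attaching $v$ with two edges. Either way $H$ is
$2$-edge connected, and
\[
c(H)=c'(H')+c_f+c_g
\le\tfrac23\bigl(c(K)-c_f-2c_g\bigr)+c_f+c_g
=\tfrac23c(K)+\tfrac13(c_f-c_g)
\le\tfrac23c(K).
\]

For the running time, we must decide which edge to call $g$. Try either one.
Since $K/f$ is $3$-edge connected, any cut of $K/f-g$ with fewer than three edges
separates the ends of $g$. If these ends coincide, there is no such cut.
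Otherwise three augmenting-path searches between them, with unit capacities,
decide in $O(n)$ time whether there is one \cite{FF62}. If there is, exchange $g$
and $h$. The rest of the step also takes $O(n)$ time, and there are $n-2$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In $O(n^2)$ time, form the multigraph $G$ on $\bV$ with $2x_a$ copies of each
edge $a\in\bE$, each of cost $c_a$. The constraints of \eqref{eq:lp} say that $G$
is $4$-regular and $4$-edge connected. Apply Theorem~\ref{thm:twothirds} with any
edge $e$ of $G$. The resulting $H$ is a $2$-edge connected spanning multisubgraph
of $\bG$, and since $c_e\ge0$,
\[
c(H)\le\tfrac23c(G-e)\le\tfrac23c(G)=\tfrac43c^Tx.\qedhere
\]
\end{proof}

Because the costs in Theorem~\ref{thm:twothirds} may have either sign, the
polyhedral theorem of Carr and Ravi needs no induction of its own.

\begin{corollary}[{\cite{CR98}; see \cite[Theorem~3]{BCC20}}]
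For $G$ and $e$ as in Theorem~\ref{thm:twothirds}, the vector with value
$\frac23$ on every edge of $G-e$ is a convex combination of incidence vectors of
$2$-edge connected spanning subgraphs of $G-e$.
\end{corollary}

\begin{proof}
Otherwise a separating hyperplane gives real costs $c$ with
$c(H)>\frac23c(G-e)$ for every such subgraph $H$, contrary to
Theorem~\ref{thm:twothirds}.
\end{proof}

\end{document}
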